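\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\df}{\mathrm{d}}
\newcommand{\g}{\gamma}
\newcommand{\as}{\alpha_s}
\newcommand{\yb}{\bar y}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\bu}{b_\uparrow}
\newcommand{\bd}{b_\downarrow}

\begin{document}

\begin{center}
{\Large\bf A resummed prediction for the charm-loop and chromomagnetic terms in the $B\to X_s\g$ spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The $B\to X_s\g$ rate is measured best at large photon energy, where it depends on the shape function of the $B$ meson. The SIMBA collaboration therefore extracts $|C_7^\incl V_{tb}V_{ts}^*|$ and the shape function $\widehat F$ together~\cite{Simba13,LST,Simba20}, by fitting the measured spectra to
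\begin{align}\label{eq:spec}
\frac{\df\Gamma}{\df E_\g}&=\frac{G_F^2\alpha_{\rm em}}{2\pi^4}\,E_\g^3\,m_b^2\,|V_{tb}V_{ts}^*|^2\nn\\
&\quad\times\int\!\df k\,\Bigl[|C_7^\incl|^2\,W_{77}(k)+\Delta W(k)\Bigr]\widehat F(m_B-2E_\g-k)\,.
\end{align}
The dipole term $W_{77}$ has since been resummed to N$^3$LL$'$~\cite{DNT,Hard3}, and parts of it are known at N$^3$LO~\cite{FLSS}. The term $\Delta W$, which collects the other operators, is still taken at fixed order. It is known at $O(\as)$~\cite{NLO} and $O(\as^2\beta_0)$~\cite{BLM}, and its full $O(\as^2)$ spectrum is known only for the $O_7$--$O_8$ interference~\cite{G78}. The $O_{1,2}$--$O_7$ interference was recently computed at $O(\as^2)$ with the physical charm mass, but without a cut on $E_\g$~\cite{Czaja}. Ref.~\cite{Misiak26} names its cut dependence as the input needed to update the global fit. Moreover, in the region that dominates the fit, $x=k/m_b$ is small and $\Delta W$ contains terms $\as^{n+1}\ln^{2n}x$, which a fixed-order calculation does not sum.

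In this paper the direct-photon parts of the $O_{1,2}$--$O_7$, $O_{1,2}$--$O_{1,2}$, $O_7$--$O_8$ and $O_{1,2}$--$O_8$ terms are resummed to next-to-leading logarithmic (NLL) order, with exact dependence on $m_c$ and $N_c$. The result is Eqs.~\eqref{eq:master} and \eqref{eq:R}. It requires the evolution of a second-order heavy-to-light current, which we derive. The one moment of this current that enters the spectrum turns out to evolve exactly like the leading current. Expanded to $O(\as^2)$, the result reproduces the endpoint logarithms of Ref.~\cite{G78} to all published digits, and it predicts the unknown ones of the charm-loop terms. The fit itself is not repeated here.

The closest earlier work is Ref.~\cite{BLNP}, which separated direct from resolved photons and gave the direct terms at lowest order. Later studies of evolution at this power concern the resolved terms~\cite{Resolved} and the $O_8$--$O_8$ term~\cite{HS}. The first-order currents were renormalized in Refs.~\cite{B1}, and second-order currents with massless partons in Refs.~\cite{BGSW}. A similar mechanism governs the longitudinal structure function at large Bjorken $x$~\cite{FL}.

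\section{Treatment of the non-$O_7$ terms and formulae for the spectrum}

\subsection{Definitions and hard amplitudes}

We set $m_b=1$, $m_s=0$ and $z=1-x$, and keep $m_c/m_b$ fixed as $x\to0$. Up-quark loops and the operators $O_{3-6}$ are neglected. In the basis of Refs.~\cite{NLO} the current-current operators enter through $C_c=C_2-C_1/6$.

As in Ref.~\cite{Simba13}, each $O_i$ with $i\neq7$ is replaced by $O_i-r_iO_7$. The constant $r_i$ is fixed, to all orders, by requiring that the on-shell $b\to s\g$ amplitude vanish, and $r_iC_i$ is included in $C_7^\incl$. The on-shell $b\to sg$ amplitude of $O_{1,2}$, a two-loop effect, is counted as part of $C_8$. With real $C_c$, $C_8$ and $C_7\equiv\re\,C_7^\incl$, the terms of interest are
\begin{equation}
\Delta W=C_7C_c\,W_{27}+C_c^2\,W_{22}+C_7C_8\,W_{78}+C_cC_8\,W_{28}\,.
\end{equation}
A contribution is called direct if the photon is emitted at the hard vertex. At order $x^0$ there are no resolved contributions to $W_{22}$ and $W_{28}$~\cite{BLNP}. The one in $W_{27}$ involves a single transverse soft gluon field and vanishes for a free quark, by the argument given for case (d) below. The resolved part of $W_{78}$ and the whole $O_8$--$O_8$ term are not treated.

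Consider $b(p_b)\to s(s)\,g(k)\,\g(q)$. Write $p_b=P+\bar P$ with lightlike $P$, $\bar P$ and $q=z\bar P$. With $y$ the momentum fraction of the gluon in the jet and $\yb=1-y$, we can choose
\begin{equation}
|k\rangle=\sqrt y\,|P\rangle+\sqrt{x\yb}\,|\bar P\rangle\,,\qquad
|s\rangle=\sqrt{\yb}\,|P\rangle-\sqrt{xy}\,|\bar P\rangle\,,
\end{equation}
and likewise for the square spinors, where $\ab{\bar PP}=[P\bar P]=1$. The $b$ spinor enters through $\bu=\ab{\bar Pb}$ and $\bd=\ab{Pb}$. Its two spin states along the jet axis are $(\bu,\bd)=(1,0)$ and $(0,1)$.

The dipole operators create a negative-helicity boson. If the other boson also has negative helicity, its emission from the $s$ and $b$ lines gives
\begin{equation}
D(q,k)=\frac{2q\cdot(s+k)\ab{qb}}{[kq][sk]}
+\frac{\ab{sq}}{2p_b\cdot k}\left(\frac{\ab{ks}[sq]\ab{qb}}{[kq]}-\ab{qk}\ab{kb}\right).
\end{equation}
The charm loop requires equal photon and gluon helicities and is proportional to $\ab{sb}$ times the function~\cite{NLO}
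\begin{equation}
g(y)=\frac12+\frac{G(w)}{w}\,,\quad w=\frac{y\,m_b^2}{m_c^2}\,,\quad
G(w)=\int_0^1\frac{\df u}{u}\ln\bigl[1-wu(1-u)-i0\bigr].
\end{equation}
With the charges $e_c=2/3$ and $e_s=-1/3$, the amplitudes for two negative helicities are
\begin{align}\label{eq:tree}
M_7&=D(q,k)=\frac{z\sqrt y}{y+x\yb}\left[\frac{1+x\yb}{\sqrt x}\,\bu+\sqrt{y\yb}\,\bd\right],\nn\\
M_8&=e_sD(k,q)=-e_s\left[\frac{1+z}{z}\sqrt{xy}\,\bu+\frac{y}{z\sqrt{\yb}}\,\bd\right],\nn\\
M_2&=e_c\,g(zy)\left[\sqrt{\yb}\,\bd-\sqrt{xy}\,\bu\right].
\end{align}
The charm loop has a second amplitude, with two positive helicities, which equals $M_2$ up to a phase. No other helicities contribute to $\Delta W$.

The kernel is $z^3W=(\as C_F/2\pi)\,z\int_0^1\df y\sum|M|^2$, summed over spins. In units of $\as/\pi$, Eq.~\eqref{eq:tree} gives
\begin{gather}
z^3W_{27}=-3z^3W_{28}=-\frac89\int_0^z\!\df y\,y\,\re\,g\,,\qquad
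z^3W_{22}=\frac{16}{27}\int_0^z\!\df y\,\yb\,|g|^2\,,\nn\\
z^3W_{78}=\frac89\left(1+\frac{z^2}{4}+\frac{x\ln x}{z}\right).
\end{gather}
These are the known spectra~\cite{NLO}, which confirms all signs and normalizations.

For small $x$ we define coefficient functions by
\begin{equation}\label{eq:expand}
M_{--}=\left[\frac{C_7}{\sqrt{xy}}+\sqrt{xy}\,\psi(y)\right]\bu+\sqrt{\yb}\,\phi_L(y)\,\bd\,,\qquad
M_{++}=\sqrt{\yb}\,\phi_R(y)\,\bd\,.
\end{equation}
At the hard scale $\mu_h\sim m_b$,
\begin{equation}\label{eq:init}
\psi=-e_cC_c\,g-2e_sC_8\,,\qquad
\phi_L=C_7+e_cC_c\,g-e_sC_8\,\frac{y}{\yb}\,,\qquad
\phi_R=e_cC_c\,g\,.
\end{equation}
The $O_7$ part of $\psi$ is omitted, because it contributes only to $W_{77}$.

\subsection{Factorization}

We use soft-collinear effective theory (SCET) with $\lambda=\sqrt x$ and the usual hard, collinear and soft modes. Let $\xi$ and $\mathcal A_\perp$ be the gauge-invariant collinear quark and gluon fields, and $h$ the heavy-quark field. The leading current, called A0, is $\bar\xi h$. It annihilates only the state $\bu$ and gives the first term in Eq.~\eqref{eq:expand}.

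For the subtracted operators $O_i-r_iO_7$, all two-field currents are absent. Indeed, after the equations of motion are used, their coefficients are fixed by the on-shell $b\to s\g$ amplitude, which vanishes. Through relative order $\lambda^2$ three types of current remain (see Ref.~\cite{AKS} for the operator basis):
\begin{itemize}
\item B1, $\bar\xi\mathcal A_\perp h$, of order $\lambda$, with coefficients $\phi_{L,R}$;
\item B2, $\bar\xi\,\partial_\perp\mathcal A_\perp h$, of order $\lambda^2$, with coefficient $\psi$;
\item C2, with three collinear fields, of order $\lambda^2$.
\end{itemize}
The total collinear transverse momentum is zero. Currents with additional soft fields or soft derivatives are of order $\lambda^3$ or higher.

The leading spectrum scales as $1/x$, so $\Delta W\sim x^0$ is of relative order $\lambda^2$. The product A0$\times$B1 vanishes because the two currents annihilate opposite spin states. Four cases remain: (a) B1$\times$B1, (b) A0$\times$B2, (c) A0$\times$C2, and (d) A0$\times$B1 with one insertion of the $O(\lambda)$ Lagrangian.

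In case (d) the soft operator contains one field strength with a transverse index. At leading order, soft interactions do not depend on the heavy-quark spin. The matrix element in an unpolarized free quark is then a transverse vector built from $P$ and $\bar P$, and so it vanishes. Case (d) therefore does not contribute to the perturbative kernel $\Delta W$.

In cases (a)--(c) the currents already supply the full power suppression, so only the leading Lagrangian is needed. The collinear fields form a color triplet. The decoupling transformation~\cite{BPS} therefore produces the same Wilson line, and the same soft function $S$, as for A0$\times$A0.

Case (c) begins with a tree-level three-parton phase-space integral of order $\as^2$. The soft-gluon and collinear singularities in it come from the A0 amplitude alone and are of integrable inverse-square-root type. The soft-quark singularities of the hard factor are of the same type and occur where the A0 amplitude is finite. The only marginal region, for $O_8$ with a soft $q\bar q$ pair that emits the photon, is odd under $q\leftrightarrow\bar q$ and cancels. Hence (c) carries no extra logarithm and is beyond NLL.

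At the jet scale $\mu_j\sim\sqrt x\,m_b$, the jet functions of (a) and (b) are given by the two-parton phase space. Squaring Eq.~\eqref{eq:expand} then yields
\begin{align}\label{eq:fact}
\Delta W(x)&=\frac{\as(\mu_j)C_F}{2\pi}\int_0^x\!\df\omega\,S(\omega,\mu_j)\nn\\
&\quad\times\left[2C_7\,\re\!\int_0^1\!\df y\,\psi+\ab{\phi_L|\phi_L}+\ab{\phi_R|\phi_R}\right]_{\mu=\mu_j},
\end{align}
where $\ab{f_1|f_2}=\int_0^1\df y\,\yb\,f_1^*f_2$, and the $C_7^2$ and $C_8^2$ terms are dropped. Here $S$ is the partonic soft function, and all SCET coefficients, including that of A0, are evolved from $\mu_h$ to $\mu_j$. The corrections are of relative order $\as$, without large logarithms.

\subsection{Evolution kernels}

The anomalous dimensions follow from the poles of the one-loop hard amplitudes in $4-2\eps$ dimensions. We obtain these poles as the difference between the full amplitude and its collinear region. The collinear region is computed by unitarity, following the idea of Ref.~\cite{CHW}.

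Let $M$ be the tree amplitude of any B1 or B2 vertex, and let $p^2=(s+k)^2$. The infrared poles of the renormalized one-loop amplitude are universal~\cite{IR}. For $2p_b\cdot k=y$ and $2p_b\cdot s=\yb$ they are
\begin{equation}\label{eq:IR}
\frac{\as}{4\pi}\left\{-\frac{C_A+C_F}{\eps^2}
-\frac1\eps\left[C_A\ln\frac{\mu^2}{-p^2}+2C_F\ln\frac{\mu}{m_b}+\frac52C_F+\frac{\beta_0}{2}-2V\right]\right\}M\,,
\end{equation}
with $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_l$ for $n_l$ massless flavors, and
\begin{equation}
V(y)=\frac{C_A}{2}\ln y+\Bigl(C_F-\frac{C_A}{2}\Bigr)\ln\yb\,.
\end{equation}
The $\beta_0$ term is the counterterm for the coupling contained in $\mathcal A_\perp$ and belongs to the collinear sector.

The soft region is scaleless, since a soft gluon attaches only to on-shell lines. The collinear region is proportional to $(-p^2-i0)^{-\eps}$. It is therefore fixed by its discontinuity in $p^2$, which is the phase-space integral of $M$ times the tree amplitude for $sg\to sg$.

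This integral is diagonal in the angular momentum $j$ of the pair. Let $t=\sin^2(\vartheta/2)$, with $\vartheta$ the scattering angle, and $\bar t=1-t$. For equal helicities the two color-ordered amplitudes are $\sqrt{\bar t}/t$ and $-1/(t\sqrt{\bar t})$. Their color factors in the triplet channel are $C_F$ and $C_F-C_A/2$. For opposite helicities both amplitudes are multiplied by $\bar t$. Thus
\begin{equation}
a_-(t)=\frac{C_A/2-C_Ft}{t\sqrt{\bar t}}\,,\qquad a_+(t)=\bar t\,a_-(t)\,,
\end{equation}
where the label is the gluon helicity. Up to finite terms, the collinear region multiplies a partial wave by
\begin{equation}\label{eq:coll}
\frac{\as}{4\pi}\Bigl(\frac{\mu^2}{-p^2}\Bigr)^{\eps}\frac2\eps\int_0^1\!\df t\,t^{-\eps}a_\pm(t)\,d^j(t)
=\frac{\as}{4\pi}\Bigl(\frac{\mu^2}{-p^2}\Bigr)^{\eps}\left[-\frac{C_A}{\eps^2}-\frac{2E^\pm_n}{\eps}\right].
\end{equation}
As a check of the normalization, replacing $a_\pm d^j$ by $C_F\bar t^{\,2}/t$ gives the poles $-C_F(2/\eps^2+3/\eps)$ of the quark form factor.

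The diagonal Wigner functions are $d^j=\bar t^{\,b/2}P_n^{(0,b)}(1-2t)$ with $j=n+b/2$, where $b=1$ for $a_-$ and $b=3$ for $a_+$. With $H_n$ the harmonic numbers, they obey
\begin{equation}
\int_0^1\!\df t\,\frac{1-\bar t^{\,b}P_n^{(0,b)}}{t}=H_n+H_{n+b}\,,\qquad
\int_0^1\!\df t\,\bar t^{\,b-1}P_n^{(0,b)}=\frac{(-1)^nn!\,(b-1)!}{(n+b)!}\,.
\end{equation}
Writing $C_A/2-C_Ft=(C_A/2)\bar t+\kappa t$, with $\kappa=C_A/2-C_F=1/(2N_c)$, we find
\begin{align}\label{eq:E}
E_n^-&=\frac{C_A}{2}(H_n+H_{n+1})-\kappa\,\frac{(-1)^n}{n+1}\,,\nn\\
E_n^+&=\frac{C_A}{2}(H_n+H_{n+3})-\kappa\,\frac{2(-1)^n}{(n+1)(n+2)(n+3)}\,.
\end{align}
For $j\ge3/2$ these are the familiar quark-gluon eigenvalues of twist-three evolution~\cite{BKM}. The B2 current also contains the $j=1/2$ wave, with eigenvalue $E_0^-$.

Subtracting Eq.~\eqref{eq:coll} and the $\beta_0$ term from Eq.~\eqref{eq:IR} removes $\ln(-p^2)$ and the $C_A$ double pole. What remains are the poles of A0 plus $(\as/4\pi)\,2(E+V)/\eps$. Each coefficient function $f$ therefore obeys
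\begin{equation}\label{eq:RGE}
\frac{\df f}{\df\ln\mu}=\Bigl[\gamma_{A0}+\frac{\as}{\pi}K\Bigr]f\,,\qquad K=E+V\,,
\end{equation}
with $\gamma_{A0}=-\Gamma_{\rm cusp}\ln(\mu/m_b)-5C_F\as/(4\pi)$. The two-loop cusp term needed at NLL is the same as for A0, since the soft function is the same. Only $sg$ states were cut, so C2 coefficients do not enter Eq.~\eqref{eq:RGE}. The functions $\psi$, $\phi_L$ and $\phi_R$ do not mix, because they differ in $b$ spin or photon helicity. The solution is
\begin{equation}
f(\mu_j)=U_{A0}\,e^{-\tau K}f(\mu_h)\,,\qquad \tau=\frac{2}{\beta_0}\ln\frac{\as(\mu_j)}{\as(\mu_h)}\,,
\end{equation}
where $U_{A0}$ is the evolution factor of the leading current.

To express $K$ in terms of $y$, note that $y=\sin^2(\theta/2)$, where $\theta$ is the angle between gluon and photon in the $sg$ rest frame. The angular momentum of the pair along the photon axis is $\frac12$, $\frac32$ and $-\frac12$ for $\psi$, $\phi_L$ and $\phi_R$. After the square roots in Eq.~\eqref{eq:expand} are removed, the partial waves and their eigenvalues are
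\begin{equation}\label{eq:waves}
\psi:\ P_n^{(1,0)},\ E_n^-\,;\qquad
\phi_L:\ yP_n^{(2,1)},\ E_{n+1}^-\,;\qquad
\phi_R:\ yP_n^{(2,1)},\ E_n^+\,,
\end{equation}
where the Jacobi polynomials have argument $1-2y$. We call the three kernels $K_0$, $K_L$ and $K_R$. The first two are
\begin{align}
(K_0\psi)(y)&=\int_0^1\!\df y'\,\bigl[\rho(y,y')\,\psi(y)-\rho(y',y)\,\psi(y')\bigr]\,,\label{eq:K0}\\
\rho(y,y')&=\frac{C_A}{2}\,\frac{\min(1,y/y')}{|y-y'|}+\kappa\,\frac{\theta(y+y'-1)}{y'}\,,\nn\\
(K_L\phi)(y)&=\frac{C_A}{2}\left[\Bigl(1-\frac{y\ln y}{\yb}\Bigr)\phi(y)
+\int_0^1\!\df y'\,\frac{y_<\,\yb_>}{y_>\,\yb}\,\frac{\phi(y)-\phi(y')}{|y-y'|}\right]\nn\\
&\quad+\kappa\left[-\phi(y)\ln\yb+\frac1y\int_{\yb}^1\!\df y'\,\frac{\yb'}{y'}\,\phi(y')\right].\label{eq:KL}
\end{align}
Here $y_<$ and $y_>$ are the smaller and larger of $y$ and $y'$, and $\yb_>=1-y_>$.

These forms are verified by acting on monomials. For $K_0$,
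\begin{align}
(K_0-V)\,y^n&=\frac{C_A}{2}\left[H_{n+1}\,y^n-\sum_{l=1}^{n}\frac{y^{n-l}-y^n}{l}\right]-\kappa\,\frac{1-\yb^{\,n+1}}{(n+1)\,y}\,.
\end{align}
This is a polynomial of degree $n$ with leading coefficient $E_n^-$. Since $K_0$ is symmetric with weight $y$, the operator $K_0-V$ has the eigenfunctions and eigenvalues listed in Eq.~\eqref{eq:waves}. For $K_L$, put $\phi=y\,c(y)$. Then $(K_L-V)\phi/y$ equals
\begin{align}
&\frac{C_A}{2}\left[\frac52c(y)+\int_0^1\!\df u\,\frac{u^2[c(y)-c(uy)]+u\,[c(y)-c(1-u\yb)]}{1-u}\right]\nn\\
&\qquad+\kappa\int_0^1\!\df u\,u\,c(1-uy)\,.
\end{align}
For $c=y^n$ this has degree $n$ and leading coefficient $E_{n+1}^-$. The same conclusion follows, since $K_L$ is symmetric with weight $\yb$. Finally, $K_R-K_L$ is the bounded operator with eigenvalues $E_n^+-E_{n+1}^-$ on $yP_n^{(2,1)}$.

The kernels $K_{L,R}$ belong to the currents of Refs.~\cite{B1} and are not new. The new ingredient is $K_0$.

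\subsection{A conserved moment and convergence at the endpoints}

The integrand of Eq.~\eqref{eq:K0} is antisymmetric under $y\leftrightarrow y'$. Starting from Eq.~\eqref{eq:init}, repeated application of $K_0$ produces only powers of $\ln y$ and $\ln\yb$ at the endpoints. These are integrable, so
\begin{equation}\label{eq:cons}
\int_0^1\!\df y\,\bigl(e^{-\tau K_0}\psi\bigr)(y)=\int_0^1\!\df y\,\psi(y)
\end{equation}
for every $\tau$ and $N_c$. This is exactly the moment that appears in Eq.~\eqref{eq:fact}. Since $\rho\ge0$, the evolution also cannot increase $\int\df y\,|\psi|$.

By the symmetry of $K_0$, Eq.~\eqref{eq:cons} is equivalent to $K_0(1/y)=0$. This provides a check of the kernel. The choice $\psi=1/y$ in Eq.~\eqref{eq:expand} gives $p^2$ times the leading amplitude. That is the matrix element of a total derivative of A0, which must evolve like A0.

For $K_L$, consider a point where $|\phi|$ is maximal. There the first integral in Eq.~\eqref{eq:KL} contributes non-negatively to $\re(\phi^*K_L\phi)$. The modulus of the last term is at most $\kappa\,|\phi|\,(-\ln\yb/y-1)$. Hence
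\begin{equation}
\frac{\re(\phi^*K_L\phi)}{|\phi|^2}\ge\frac{C_A}{2}\Bigl(1-\frac{y\ln y}{\yb}\Bigr)+\kappa\Bigl(1+\frac{\yb\ln\yb}{y}\Bigr)\ge\frac{C_A}{2}\,.
\end{equation}
The maximum of $|\phi|$ thus decreases at least as $e^{-\tau C_A/2}$, and
\begin{equation}\label{eq:bound}
\bigl|\ab{f_1|e^{-2\tau K_L}|f_2}\bigr|\le e^{-\tau C_A}\,\sup|f_2|\int_0^1\!\df y\,\yb\,|f_1|\,.
\end{equation}
The functions $1$ and $g$ are bounded, and $y/\yb$ is integrable with weight $\yb$. Since $K_R-K_L$ is bounded, $\ab{g|e^{-2\tau K_R}|g}$ is finite as well.

All convolutions in $\Delta W$ therefore converge, and the evolution generates no endpoint divergence. The only divergent product is that of $y/\yb$ with itself, which is the $O_8$--$O_8$ case of Ref.~\cite{HS}.

\subsection{Master formulae}

Let $\Sigma(x)=|U_{A0}|^2\int_0^x\df\omega\,S(\omega,\mu_j)$, with $S$ evolved to $\mu_j$ from $\mu_s\sim x\,m_b$. At NLL this is the integral from $0$ to $x$ of the resummed singular part of $W_{77}$, which the fit already contains. Inserting the evolved coefficients into Eq.~\eqref{eq:fact} gives the main result,
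\begin{equation}\label{eq:master}
W_{ij}^{\rm NLL}(x)=\frac{\as(\mu_j)}{\pi}\,\Sigma(x)\,R_{ij}(\tau)\,,
\end{equation}
where
\begin{align}\label{eq:R}
R_{27}&=-e_cC_F\,\re\left[\int_0^1\!\df y\,g(y)-\ab{1|e^{-2\tau K_L}|g}\right],\nn\\
R_{22}&=\tfrac12e_c^2C_F\left[\ab{g|e^{-2\tau K_L}|g}+\ab{g|e^{-2\tau K_R}|g}\right],\nn\\
R_{78}&=-e_sC_F\left[2+\ab{y/\yb\,|e^{-2\tau K_L}|1}\right],\nn\\
R_{28}&=-e_ce_sC_F\,\re\,\ab{y/\yb\,|e^{-2\tau K_L}|g}\,.
\end{align}
The $K_R$ term is the resummed spectrum of right-handed photons, whose lowest order was discussed in Ref.~\cite{GGLP}.

Eq.~\eqref{eq:bound} shows that the $K_L$ terms die out as $\tau$ grows, while the B2 terms survive. For example, $|R_{78}-\frac89|\le\frac29e^{-3\tau}$. In $R_{27}$ the weight $y$ of the lowest-order formula is asymptotically replaced by $1$.

\section{Results at $O(\as^2)$ and beyond}

\subsection{Fixed-order expansion}

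Let $a=\as(m_b)/\pi$ and $L=\ln x$. The known singular terms of $W_{77}$~\cite{DNT} and the running coupling give
\begin{gather}
\ln\Sigma=-aC_F\Bigl(\frac{L^2}{2}+\frac{7L}{4}\Bigr)+\frac{a^2C_F\beta_0}{8}L^3+\dots\,,\nn\\
\frac{\as(\mu_j)}{\pi}=a-\frac{a^2\beta_0}{4}L+\dots\,,\qquad \tau=-\frac{aL}{2}+\dots\,.
\end{gather}
With $R=R_{ij}(0)$ and $R'=\df R_{ij}/\df\tau$ at $\tau=0$, Eq.~\eqref{eq:master} becomes
\begin{align}\label{eq:FO}
W_{ij}&=aR-a^2\left[\frac{C_F}{2}R\,L^2+\Bigl(\frac{7C_F+\beta_0}{4}R+\frac{R'}{2}\Bigr)L+O(1)\right]\nn\\
&\quad+a^3C_F\left[\frac{C_F}{8}R\,L^4+\Bigl(\frac{7C_F+2\beta_0}{8}R+\frac{R'}{4}\Bigr)L^3+O(L^2)\right]+\dots\,.
\end{align}
The slopes $R'$ follow from two elementary integrations of Eq.~\eqref{eq:KL}:
\begin{align}\label{eq:K1}
K_L\,1&=C_F-\frac{C_A}{2}\,\frac{y\ln y}{\yb}-\kappa\,\frac{(1+y)\ln\yb}{y}\,,\nn\\
K_L\,\frac y\yb&=\frac y\yb\left[\frac{C_A}{2}\Bigl(1+\ln y-\frac{y+\ln\yb}{y^2}\Bigr)-\kappa\Bigl(\ln\yb-\frac{\yb}{y}\Bigr)\right].
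\end{align}

\subsection{Comparison with the two-loop $O_7$--$O_8$ spectrum}

Either line of Eq.~\eqref{eq:K1} gives
\begin{equation}
\ab{y/\yb\,|K_L|1}=\frac{C_A}{2}\Bigl(\frac{\pi^2}{6}+\frac12\Bigr)-\frac54C_F\,.
\end{equation}
We have $R=\frac56C_F$ and $R'=-\frac23C_F\ab{y/\yb\,|K_L|1}$. In units of $C_F(\as/4\pi)^2$, the second-order logarithms of $W_{78}$ are then
\begin{equation}\label{eq:78}
C_F\Bigl(-\frac{20}{3}L^2-30L\Bigr)+\frac{4\pi^2-98}{9}\,C_AL+\frac{40}{9}\,T_Fn_lL\,.
\end{equation}
The fixed-order spectrum also contains $2\,\re\,r_8\,z^3W_{77}$, which was absorbed into $C_7^\incl$. At $\mu=m_b$ one has~\cite{G78}
\begin{equation}
2\,\re\,r_8=\frac{\as C_F}{4\pi}\,\frac29\,(33-2\pi^2)\,,\qquad
z^3W_{77}=aC_F\Bigl[-\frac{L+7/4}{x}-L+O(1)\Bigr]\,.
\end{equation}
At order $x^0$ this adds $-\frac89(33-2\pi^2)\,C_FL=-11.7874\,C_FL$ to Eq.~\eqref{eq:78}. The resulting coefficients can be compared with Eqs.~(2.7) and (2.8) of Ref.~\cite{G78}:
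\begin{center}
\begin{tabular}{lrr}
\hline
term & this paper & Ref.~\cite{G78}\\
\hline
$C_FL^2$ & $-6.6667$ & $-6.6667$\\
$C_FL$ & $-41.7874$ & $-41.7874$\\
$C_AL^2$ & $0$ & $0$\\
$C_AL$ & $-6.5024$ & $-6.5024$\\
\hline
\end{tabular}
\end{center}
None of these numbers was used in the derivation. The agreement tests the factorization, the kernel $K_L$ and the conservation law~\eqref{eq:cons} against a complete QCD calculation, separately for both color factors. It also indicates that resolved photons give no logarithm in $W_{78}$ at this order. It does not test $K_R$.

\subsection{The charm-loop terms}

For the $O_{1,2}$--$O_7$ interference, Eqs.~\eqref{eq:FO} and \eqref{eq:K1} predict
\begin{equation}\label{eq:27}
W_{27}=-e_cC_F\left\{a\,A_0-a^2\left[\frac{C_F}{2}A_0L^2+\Bigl(\frac{7C_F+\beta_0}{4}A_0+A_1\Bigr)L+O(1)\right]\right\},
\end{equation}
where
\begin{align}
A_0&=\int_0^1\!\df y\,y\,\re\,g(y)\,,\nn\\
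A_1&=\int_0^1\!\df y\,\re\,g(y)\left[C_F\yb-\frac{C_A}{2}\,y\ln y-\kappa\,\frac{(1-y^2)\ln\yb}{y}\right].
\end{align}
Adding $2\,\re\,r_2\,z^3W_{77}$, with the known $O(\as)$ value of $r_2$, gives all logarithms at order $\as^2x^0$ in the fixed-order spectrum, for any $m_c$. In the integrated rate with $E_\g>(1-\delta)m_b/2$, they fix the terms $\delta\ln^2\delta$ and $\delta\ln\delta$. To our knowledge their non-$\beta_0$ parts have not been obtained before at the physical charm mass. The same holds for the other two charm-loop terms, for which Eq.~\eqref{eq:FO} applies with
\begin{equation}
R_{22}'=-e_c^2C_F\,\ab{g|K_L+K_R|g}\,,\qquad
R_{28}'=2e_ce_sC_F\,\re\,\ab{K_L(y/\yb)\,|\,g}\,.
\end{equation}

The exact mass dependence matters. At leading color, $A_1=(C_A/2)\int\df y\,(\yb-y\ln y)\,\re\,g$. The ratio $2A_1/(C_AA_0)$ is $3/2$ for $m_c\to0$, where $g=1/2$. It is $5/6$ for $m_c\to\infty$, where $g\propto y$. For intermediate masses, put $T=m_b^2/m_c^2=4\cosh^2\eta$, so that $G_T\equiv\re\,G(T)=2\eta^2-\pi^2/2$, and define
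\begin{align}
I&=\re\!\int_0^T\!\df w\,G=(T-2)\,G_T-4\eta\sinh2\eta+T\,,\nn\\
J&=\re\!\int_0^T\!\frac{\df w}{w}\,G=\frac72\zeta_3-\frac{\pi^2}{2}\ln T+4\int_0^\eta\!\df u\,u^2\tanh u\,.
\end{align}
Then
\begin{gather}
\int_0^1\!\df y\,\re\,g=\frac12+\frac JT\,,\qquad A_0=\frac14+\frac{I}{T^2}\,,\nn\\
\int_0^1\!\df y\,y\ln y\,\re\,g=-\frac18-\frac{2I-2J+T+(4-T)\,G_T}{T^2}\,.
\end{gather}
For $m_c=m_b/4$ one has $I=-41.02$ and $J=-7.238$, and the three integrals are $0.0476$, $0.0898$ and $0.0077$. The ratio is then $-0.56$. Its sign is opposite to that in both limits, so it could not have been interpolated between them.

\subsection{Use in the global fit and remaining uncertainties}

In Eq.~\eqref{eq:spec} the $O(\as)$ kernels can be replaced by
\begin{equation}
W_{ij}=W_{ij}^{O(\as)}+W_{ij}^{\rm NLL}-W_{ij}^{\rm NLL}\Big|_{\mu_s=\mu_j=\mu_h}\,.
\end{equation}
Where $O(\as^2)$ terms are included, the corresponding part of the expansion of $W_{ij}^{\rm NLL}$ is subtracted as well. With the profile scales of Refs.~\cite{Simba20,DNT}, this reduces to fixed order in the tail. No new fit parameter is needed, because $\Sigma$ is the integral of a kernel that is already convolved with $\widehat F$.

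The omitted perturbative terms are of relative order $\as$ or $x$. Two hadronic effects lie outside $\Delta W$ and are not improved here. One is the resolved-photon contribution, which must still be added separately. The other is case (d), which in a $B$ meson gives a spin-dependent subleading shape function with an $O(\as)$ coefficient. In the peak region it is formally of the same order as $\Delta W$, and Eq.~\eqref{eq:spec} has no separate term for it. Like other SCET factorization formulae, Eq.~\eqref{eq:fact} assumes that the standard modes describe the endpoint region.

\section{Summary and outlook}

We have resummed at NLL four of the terms that the global $B\to X_s\g$ fit has so far treated at fixed order. Each is the integrated leading-power spectrum, multiplied by the coupling at the jet scale and by a function $R_{ij}(\tau)$ that is exact in $m_c$ and $N_c$. All convolutions converge, and the second-order current enters only through a conserved moment. The formula reproduces the two-loop $O_7$--$O_8$ endpoint logarithms. It predicts those of the charm-loop terms, together with the two highest logarithms of the direct terms at every higher order.

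We do not quote a new value of $|C_7^\incl V_{tb}V_{ts}^*|$, which requires a fit to the data with these kernels. Eq.~\eqref{eq:27} supplies the endpoint behavior of the cut dependence that is missing from the $O(\as^2)$ calculation of Ref.~\cite{Czaja}, and it provides a check for a future calculation of the whole spectrum. Going beyond NLL will require the one-loop matching coefficients and the next-order jet functions of the B1 and B2 currents, together with the C2 contribution and the two-loop kernels.

\begin{thebibliography}{99}

\bibitem{Simba13}
F.~U.~Bernlochner, H.~Lacker, Z.~Ligeti, I.~W.~Stewart, F.~J.~Tackmann and K.~Tackmann, arXiv:1303.0958.

\bibitem{LST}
Z.~Ligeti, I.~W.~Stewart and F.~J.~Tackmann, Phys.\ Rev.\ D {\bf 78} (2008) 114014, arXiv:0807.1926.

\bibitem{Simba20}
F.~U.~Bernlochner {\it et al.} (SIMBA), Phys.\ Rev.\ Lett.\ {\bf 127} (2021) 102001, arXiv:2007.04320.

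\bibitem{DNT}
B.~Dehnadi, I.~Novikov and F.~J.~Tackmann, arXiv:2211.07663.

\bibitem{Hard3}
M.~Fael, T.~Huber, F.~Lange, J.~M\"uller, K.~Sch\"onwald and M.~Steinhauser, arXiv:2608.28172, and references therein.

\bibitem{FLSS}
M.~Fael, F.~Lange, K.~Sch\"onwald and M.~Steinhauser, arXiv:2603.15751.

\bibitem{NLO}
K.~Chetyrkin, M.~Misiak and M.~M\"unz, hep-ph/9612313; P.~Gambino and M.~Misiak, hep-ph/0104034. The bremsstrahlung terms are due to A.~Ali and C.~Greub, Z.\ Phys.\ C {\bf 49} (1991) 431, and N.~Pott, hep-ph/9512252.

\bibitem{BLM}
Z.~Ligeti, M.~Luke, A.~V.~Manohar and M.~B.~Wise, hep-ph/9903305; A.~Ferroglia and U.~Haisch, arXiv:1009.2144; M.~Misiak and M.~Poradzi\'nski, arXiv:1009.5685.

\bibitem{G78}
H.~M.~Asatrian, T.~Ewerth, A.~Ferroglia, C.~Greub and G.~Ossola, arXiv:1005.5587.

\bibitem{Czaja}
M.~Czaja, M.~Czakon, T.~Huber, M.~Misiak, M.~Niggetiedt, A.~Rehman, K.~Sch\"onwald and M.~Steinhauser, arXiv:2608.29864.

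\bibitem{Misiak26}
M.~Misiak {\it et al.}, arXiv:2608.29863.

\bibitem{BLNP}
M.~Benzke, S.~J.~Lee, M.~Neubert and G.~Paz, arXiv:1003.5012.

\bibitem{Resolved}
R.~Bartocci, P.~B\"oer and T.~Hurth, arXiv:2411.16634; R.~Bartocci and T.~Hurth, arXiv:2610.14211; R.~Bartocci, P.~B\"oer, K.~Brune and T.~Hurth, arXiv:2611.14318.

\bibitem{HS}
T.~Hurth and R.~Szafron, arXiv:2301.01739.

\bibitem{B1}
R.~J.~Hill, T.~Becher, S.~J.~Lee and M.~Neubert, hep-ph/0404217; M.~Beneke and D.~Yang, hep-ph/0508250. For the application to exclusive radiative decays see T.~Becher, R.~J.~Hill and M.~Neubert, hep-ph/0503263.

\bibitem{BGSW}
M.~Beneke, M.~Garny, R.~Szafron and J.~Wang, arXiv:1712.04416 and arXiv:1808.04742; R.~Goerke and M.~Inglis-Whalen, arXiv:1711.09147.

\bibitem{FL}
R.~Akhoury, M.~G.~Sotiropoulos and G.~Sterman, Phys.\ Rev.\ Lett.\ {\bf 81} (1998) 3819.

\bibitem{AKS}
C.~M.~Arnesen, J.~Kundu and I.~W.~Stewart, hep-ph/0508214.

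\bibitem{BPS}
C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045.

\bibitem{CHW}
S.~Caron-Huot and M.~Wilhelm, arXiv:1607.06448.

\bibitem{IR}
S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi, hep-ph/0011222; T.~Becher and M.~Neubert, arXiv:0904.1021.

\bibitem{BKM}
V.~M.~Braun, G.~P.~Korchemsky and A.~N.~Manashov, hep-ph/0102313.

\bibitem{GGLP}
B.~Grinstein, Y.~Grossman, Z.~Ligeti and D.~Pirjol, hep-ph/0412019.

\end{thebibliography}

\end{document}
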